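\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, a4wide}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\hP}{\widehat{P}}

\title[Julia sets of post-critically finite endomorphisms]{A short proof of the structure theorem for Julia sets of post-critically finite endomorphisms on $\mathbb{P}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Post-critically finite endomorphism, Julia set, Fatou disk, logarithmic vector field.}
\subjclass[2020]{37F80, 32H50.}

\begin{document}

\begin{abstract}
Let $J_2$ be the support of the equilibrium measure of a post-critically finite endomorphism on $\PP^2$. We give a short proof of Ji's structure theorem, in its sharp form: 1. The complement of $J_2$ consists of the basins of the critical component cycles and of the super-attracting cycles. 2. No Fatou disk meets $J_2$.
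\par The main step is that the iterated pull-backs of a vector field tangent to the post-critical cone form an absolutely convergent series on the zero set of the Green function. This follows from Cauchy's inequality applied to a composition of flows. It replaces the construction of Siegel varieties and their exclusion by radial limits. The classification of multipliers is not used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $f$ be a holomorphic endomorphism on $\PP^2$ of degree $d\geq 2$. Two Julia sets are attached to $f$: the complement $J_1$ of the Fatou set, and the support $J_2\subset J_1$ of the measure of maximal entropy $\mu$. We refer to \cite{DS} for the general theory. A {\em Fatou disk} is the image of a non-constant holomorphic map $\phi:\DD\to\PP^2$ for which $(f^n\circ\phi)_{n\geq 0}$ is a normal family. For a general $f$ it is hard to describe $J_1\setminus J_2$, or to say which points lie on Fatou disks.
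\medskip
\par Write $C(f)$ for the critical curve. The map $f$ is {\em post-critically finite} (PCF) if
\begin{equation*}
P:=\bigcup_{n\geq 1}f^n(C(f))
\end{equation*}
is an algebraic curve. For such maps, Fornaess-Sibony \cite{FS}, Ueda \cite{U1} and Rong \cite{Rong} determined the Fatou set. Jonsson \cite{Jonsson} and Ueda \cite{U2} proved that $J_2=\PP^2$ in the strictly PCF case. Le \cite{Le1} proved that every non-zero multiplier of a cycle has modulus greater than $1$. Building on these works, Ji \cite{Ji} described $J_1\setminus J_2$ and the Fatou disks meeting $J_2$. The purpose of this paper is to give a simpler proof of his theorem.

\subsection{Cycles and their basins}
Suppose that an irreducible component of $C(f)$ is mapped onto itself by some iterate of $f$. The union of its forward images is then called a {\em critical component cycle}. A cycle of points is {\em super-attracting} if both of its multipliers are $0$, and {\em super-saddle} if one is $0$ and the other has modulus greater than $1$. A super-saddle cycle is {\em sporadic} if it lies in no critical component cycle.

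If $E$ is a critical component cycle or a super-attracting cycle, its {\em basin} is
\begin{equation*}
\mathcal{B}(E):=\left\{x\in\PP^2:\ \operatorname{dist}(f^n(x),E)\to 0\right\}.
\end{equation*}

\subsection{Main results}
The statement to be proved is \cite[Theorem 1.1]{Ji}.

\begin{theorem}[Ji]\label{thm:ji}
The following hold for every PCF map on $\PP^2$ of degree $\geq 2$.
\par (1) Each point of $J_1\setminus J_2$ belongs to the basin of a critical component cycle or to the stable manifold of a sporadic super-saddle cycle.
\par (2) A point of $J_2$ which lies on a Fatou disk belongs to the stable manifold of a sporadic super-saddle cycle.
\end{theorem}

Our argument leads directly to the following sharper form.

\begin{theorem}\label{thm:main}
The following hold for every PCF map on $\PP^2$ of degree $\geq 2$.
\par (1) $\PP^2\setminus J_2$ is the union of the basins of the critical component cycles and of the super-attracting cycles.
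\par (2) No Fatou disk meets $J_2$.
\par (3) There are no sporadic super-saddle cycles.
\end{theorem}

Basins of super-attracting cycles lie in the Fatou set, so Theorem \ref{thm:main} implies Theorem \ref{thm:ji}. The sharper form is also known. In an appendix to the paper of Sun and Zhao \cite[Appendix B]{SZ2}, Ji deduces (3) from their theory of algebraic cores, and then uses Theorem \ref{thm:ji} to obtain the statements on basins and Fatou disks. Our contribution is the proof.

\subsection{Relation to earlier proofs}
The argument of \cite{Ji} is the only proof of Theorem \ref{thm:ji} that we know of. It starts from a Fatou disk and produces a Siegel variety, using Ueda's universal branched coverings by normal complex spaces. Siegel varieties inside $P$ are excluded by Jonsson's theorem on invariant curves. The others are continued in the universal cover of $\PP^2\setminus P$, uniformized, and excluded by the theorems of Fatou and Riesz on radial limits. This last method comes from \cite{Le1}, and it is also used in Le's recent work \cite{Le2}. To show that a point belongs to $J_2$, \cite{Ji} constructs periodic points, applies the multiplier theorem of \cite{Le1}, and proves separately that repelling points lie in $J_2$.
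\medskip
\par We need none of these steps. Lift $f$ to a homogeneous map $F$ of $\CC^3$, and let $\xi$ be a vector field tangent to the cone over $P$. We show in Proposition \ref{prop:sum} that
\begin{equation*}
\sum_{n\geq 0}\left\|((F^n)^*\xi)(z)\right\|<\infty
\end{equation*}
on the zero set of the Green function. Two explicit families of vector fields then push a Fatou disk first into $P$, and next into the finite set of singular points of $P$. Periodic critical points are treated by counting the branches of $f^{-n}(P)$ (Proposition \ref{prop:periodic}), and points of $J_2$ are obtained by pulling back a single disk. Apart from textbook complex analysis, we quote only the basic properties of $\mu$ and of the Green function, and the local conic structure of algebraic sets. These are stated in Section 2.
\medskip
\par To our knowledge the summability estimate, its application, and the proof of Proposition \ref{prop:periodic} are new. The other ingredients have known sources, although we prove them here. Lemmas \ref{lem:lift}, \ref{lem:visits} and \ref{lem:stable}, the first step of Theorem \ref{thm:nodisk}, and the normality of lifts by the iterates are versions of results of Ueda \cite{U1,U2}. Lemma \ref{lem:attract} is due to Fornaess and Sibony \cite{FS}. Theorem \ref{thm:J2} follows Ji's idea that a limit of inverse branches gives either a Fatou disk or a point of $J_2$, and arcs which lift under all iterates are also used in \cite{SZ2}. A global analogue of our count of branches appears in \cite[Section 3.2]{SZ1}. Vector fields tangent to a hypersurface are Saito's logarithmic vector fields \cite{Saito}, and lifting them through a branched covering is classical in singularity theory \cite{Arnold}. The use of the room between two nested domains was suggested by the fixed point theorem of Earle and Hamilton \cite{EH}.

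\subsection{Outline of the paper}
Section 2 fixes the notation. Section 3 deals with periodic critical points and proves part (3) of Theorem \ref{thm:main}. Parts (1) and (2) are proved in Section 4. Section 5 contains a corollary on periodic points and a remark on higher dimension.

\section{Preliminaries}

From now on $f$ is a PCF map on $\PP^2$ of degree $d\geq 2$. The curve $P$ satisfies $f(P)\subset P$ and contains the critical values of every iterate. We use three facts about $\mu$, valid for every endomorphism \cite{DS}: it is an invariant probability measure, it gives no mass to algebraic curves, and $f^{-1}(J_2)=J_2$.
\medskip
\par Let $\pi:\CC^3\setminus\{0\}\to\PP^2$ be the projection and let $F:\CC^3\to\CC^3$ be a homogeneous polynomial lift of $f$. It is a finite map of topological degree $d^3$, and a point $z\neq 0$ is critical for $F$ exactly when $\pi(z)\in C(f)$. Let $p$ be a square-free homogeneous equation of $P$, and put $\hP:=\{p=0\}\subset\CC^3$. Then $F(\hP)\subset\hP$, and each $F^n$ is an unramified covering over $\CC^3\setminus\hP$.

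Fix $R>0$ such that
\begin{equation}\label{eq:R}
\|F(z)\|\geq 2\|z\|\quad\text{whenever } \|z\|\geq R.
\end{equation}
In particular
\begin{equation}\label{eq:bounded}
\|z\|\leq\max\left(R,\|F^n(z)\|\right)\quad\text{for all } z\in\CC^3,\ n\geq 0.
\end{equation}

The functions $d^{-n}\log\|F^n\|$ converge locally uniformly on $\CC^3\setminus\{0\}$ to the Green function $G$, which satisfies $G\circ F=d\cdot G$ and $G(\lambda z)=G(z)+\log|\lambda|$, see \cite{DS}. Therefore
\begin{equation*}
M:=\{G=0\}
\end{equation*}
is a compact subset of $\CC^3\setminus\{0\}$, we have $F^{-1}(M)=M$, and $M$ meets each fiber of $\pi$ in a circle. By a holomorphic map into $M$ we mean a holomorphic map into $\CC^3$ with values in $M$.

\begin{lemma}\label{lem:lift}
If $x$ lies on a Fatou disk, there is a non-constant holomorphic map $\Phi:\DD\to M$ with $\pi(\Phi(0))=x$.
\end{lemma}
\begin{proof}
Parametrize the Fatou disk by $\phi$ with $\phi(0)=x$, and choose a convergent subsequence $f^{n_j}\circ\phi$. Restrict $\phi$ to a small disk around $0$ and rescale. We may then assume that $\phi=\pi\circ\Phi_0$ with $\Phi_0$ holomorphic, and that for large $j$ the maps $f^{n_j}\circ\phi$ take values in a fixed compact subset of an affine chart $\{\ell\neq 0\}$, where $\ell$ is a linear form. So $\log\|F^{n_j}\circ\Phi_0\|$ differs from the harmonic function $\log|\ell\circ F^{n_j}\circ\Phi_0|$ by a uniformly bounded amount. Dividing by $d^{n_j}$, we see that $G\circ\Phi_0$ is harmonic. Write it as $\operatorname{Re}u$ with $u$ holomorphic, and take $\Phi=e^{-u}\Phi_0$.
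\end{proof}

Next we recall the form of a finite map at a generic point of a hypersurface.

\begin{lemma}\label{lem:form}
Let $(g,Y)$ be $(f^n,P)$ or $(F^n,\hP)$. At every point of $g^{-1}(Y)$ outside an algebraic set of codimension $\geq 2$ in the ambient space, there are local coordinates $(z_1,z')$ in the source and $(w_1,w')$ in the target, and an integer $k\geq 1$, such that
\begin{equation*}
Y=\{w_1=0\},\qquad g(z_1,z')=(z_1^k,z').
\end{equation*}
\end{lemma}
\begin{proof}
Since $g$ is finite, outside such a set the map $g^{-1}(Y)\to Y$ is a local isomorphism between smooth hypersurfaces. Choose $(w_1,w')$ with $Y=\{w_1=0\}$. Then $w_1\circ g=z_1^k$ for some reduced local equation $z_1$ of $g^{-1}(Y)$, and we put $z'=w'\circ g$.
\end{proof}

Finally we use the local conic structure theorem \cite[Theorem 9.3.6]{BCR}. It says that each $w\in\hP$ is the center of a ball $W$ such that some homeomorphism of $\overline W$, preserving the distance to $w$, carries $\hP\cap\overline W$ to the cone with vertex $w$ over $\hP\cap\partial W$. We need the following consequence, which is trivial for $w\notin\hP$.
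\medskip
\par\noindent $(*)$ {\em Every $w\neq 0$ is the center of a ball $W\subset\CC^3\setminus\{0\}$ such that, for each smaller concentric ball $W'$, the inclusion $W'\setminus\hP\subset W\setminus\hP$ is a homotopy equivalence.}

\section{Location of periodic critical points}

In this section we show that every periodic critical point lies in an open basin. We begin with the critical component cycles.

\begin{lemma}\label{lem:attract}
The basin of a critical component cycle $\Lambda$ is open.
\end{lemma}
\begin{proof}
Let $q$ be a square-free homogeneous equation of $\Lambda$, and let $r$ be the number of its components. Each component lies in $P$, is mapped to itself by $f^r$, and is critical for $f^r$. By Lemma \ref{lem:form}, $q^2$ divides $q\circ F^r$. Hence $|q\circ F^r|\leq c|q|^2$ on $M$ for some $c>0$. If $z\in M$ and $|q(z)|<1/c$, then $q(F^{rn}(z))\to 0$, and so $\pi(z)\in\mathcal{B}(\Lambda)$. Thus $\mathcal{B}(\Lambda)$ contains an open neighborhood of $\Lambda$, and it is the union of the preimages of this neighborhood.
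\end{proof}

The next result implies Theorem \ref{thm:main} (3), because a super-saddle cycle contains a critical point.

\begin{proposition}\label{prop:periodic}
A periodic critical point $x$ which lies in no critical component cycle is super-attracting.
\end{proposition}
\begin{proof}
Let $g$ be an iterate of $f$ fixing $x$. Note that $x\in P\cap C(g)$. Let $S_n$ be the finite set of branches at $x$ of the curve $g^{-n}(P)$. Then $S_n\subset S_{n+1}$, and the finite germ $g$ maps $S_{n+1}$ onto $S_n$.

Suppose that $S_n=S_{n+1}$ for some $n$. Then $g$ permutes this set, which contains the branches of $C(g)$ at $x$. So $x$ lies on a periodic irreducible component $\Gamma$ of $C(g)$. By the chain rule some $f^i(\Gamma)$ is a component of $C(f)$. Hence $\Gamma$ is part of a critical component cycle, contrary to the hypothesis. It follows that $\# S_n\geq n+1$ for all $n\geq 0$.
\medskip
\par Take local coordinates $(u_1,u_2)$ centered at $x$ and a reduced local equation $\rho$ of $P$. Write
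\begin{equation*}
\rho\circ g^n=\gamma_1^{k_1}\cdots\gamma_b^{k_b},\qquad b=\# S_n,
\end{equation*}
where the $\gamma_i$ are reduced equations of the branches. The Jacobian $\det Dg^n$ has no zeros outside $g^{-n}(P)$, so by Lemma \ref{lem:form} it is a unit times $\prod_i\gamma_i^{k_i-1}$. The chain rule and Cramer's rule give
\begin{equation*}
(D\rho)\circ g^n=\frac{D(\rho\circ g^n)\operatorname{adj}(Dg^n)}{\det Dg^n}
=\text{unit}\cdot\Big(\sum_{i=1}^b k_i\Big(\prod_{j\neq i}\gamma_j\Big)D\gamma_i\Big)\operatorname{adj}(Dg^n).
\end{equation*}
Therefore $\sigma\circ g^n$ vanishes at $x$ to order at least $b-1\geq n$, for every $\sigma$ in the ideal $(\rho,\partial_1\rho,\partial_2\rho)$. A reduced curve has isolated singularities, so by the Nullstellensatz this ideal contains $u_1^\tau$ and $u_2^\tau$ for some $\tau\geq 1$. For $n>\tau$ we find that $u_1\circ g^n$ and $u_2\circ g^n$ vanish to order at least $2$. That is, $Dg(x)^n=0$.
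\end{proof}

We now define
\begin{equation*}
X:=\PP^2\setminus\bigcup_E\mathcal{B}(E),
\end{equation*}
where $E$ runs over the critical component cycles and the super-attracting cycles. We have $f^{-1}(X)=X$. By Lemma \ref{lem:attract} the set $X$ is compact, and by Proposition \ref{prop:periodic} it contains no periodic critical point.

\begin{lemma}\label{lem:visits}
There is an integer $m$ such that, for every $n$, the local degree of $F^n$ at every point of $\pi^{-1}(X)$ is at most $m$.
\end{lemma}
\begin{proof}
Let $P'$ be the union of the periodic components of $P$, and choose $l$ with $f^l(C(f))\subset P'$. A common component of $C(f)$ and $P'$ lies in a critical component cycle, so $\Sigma:=C(f)\cap P'\cap X$ is finite. Consider an orbit in $X$. Starting $l$ steps after its first visit to $C(f)$, it can meet $C(f)$ only in $\Sigma$. It passes at most once through each point of $\Sigma$, since these points are not periodic. So it visits $C(f)$ at most $N:=l+\#\Sigma$ times, and we can take $m=d^{3N}$.
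\end{proof}

\section{Structure of the Julia sets}

It remains to show that no Fatou disk meets $X$ (Theorem \ref{thm:nodisk}) and that $X=J_2$ (Theorem \ref{thm:J2}). We first prove two estimates for backward iteration.

\subsection{Pull-backs of vector fields}
We say that a holomorphic vector field $\xi$ on $\CC^3$ is {\em tangent to} $\hP$ if the function $Dp(\xi)$ vanishes on $\hP$. Away from the critical points of $F^n$, its pull-back is
\begin{equation*}
((F^n)^*\xi)(z):=DF^n(z)^{-1}\,\xi(F^n(z)).
\end{equation*}

\begin{proposition}\label{prop:sum}
If $\xi$ is tangent to $\hP$, then each $(F^n)^*\xi$ extends holomorphically to $\CC^3$, and
\begin{equation*}
\sup_{z\in M}\ \sum_{n\geq 0}\left\|((F^n)^*\xi)(z)\right\|<\infty.
\end{equation*}
\end{proposition}
\begin{proof}
Put $\xi_n=(F^n)^*\xi$. In the coordinates of Lemma \ref{lem:form}, $\xi$ is a combination of $w_1\partial_{w_1}$, $\partial_{w_2}$, $\partial_{w_3}$ with holomorphic coefficients. These fields pull back to $\frac1k z_1\partial_{z_1}$, $\partial_{z_2}$, $\partial_{z_3}$. So $\xi_n$ is holomorphic outside a set of codimension $2$, hence everywhere by Hartogs' theorem.
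\medskip
\par Let $U_0=\{\|z\|<2R\}$ and $U_n=F^{-n}(U_0)$. By \eqref{eq:R} we have $U_1\subset\{\|z\|<R\}$, and $M\subset U_n$ for all $n$. For $s\in\CC$ let $\varphi_n^s$ denote the time-one map of the field $s\xi_n$. Since $U_1$ is relatively compact in $U_0$, there is $\epsilon>0$ such that $\varphi_0^s$ is defined on $U_1$ and maps it into $U_0$ whenever $|s|<\epsilon$.

The map $F^n$ sends trajectories of $s\xi_n$ to trajectories of $s\xi$. So if $|s|<\epsilon$, a trajectory of $s\xi_n$ starting in $U_{n+1}$ cannot leave the bounded set $U_n$ during the time interval $[0,1]$. In particular it exists on this whole interval. Thus, with the same $\epsilon$ for all $n$, we obtain maps
\begin{equation*}
\varphi_n^s:U_{n+1}\to U_n,\qquad |s|<\epsilon,
\end{equation*}
which are holomorphic jointly in $s$ and in the point.
\medskip
\par Fix $z\in M$ and $n\geq 0$. The composition
\begin{equation*}
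H(s_0,\dots,s_n):=\varphi_0^{s_0}\circ\varphi_1^{s_1}\circ\cdots\circ\varphi_n^{s_n}(z)
\end{equation*}
is a holomorphic map from the polydisk of radius $\epsilon$ into $U_0$, and $\frac{\partial H}{\partial s_j}(0)=\xi_j(z)$. Let $\ell$ be one of the three coordinate functions of $\CC^3$. Choose numbers $\theta_j$ of modulus $1$ with $\theta_j\ell(\xi_j(z))=|\ell(\xi_j(z))|$. Cauchy's inequality for the function $t\mapsto\ell(H(\theta_0t,\dots,\theta_nt))$ gives
\begin{equation*}
\sum_{j=0}^n|\ell(\xi_j(z))|\leq\frac{2R}{\epsilon}.
\end{equation*}
This bound is independent of $z$, $n$ and $\ell$, and the proposition follows.
\end{proof}

\subsection{Pull-backs of balls}
Let $m$ be the integer given by Lemma \ref{lem:visits}.

\begin{lemma}\label{lem:stable}
Let $w\in\pi^{-1}(X)$ and let $W$ be a ball centered at $w$ as in $(*)$. There is $c>0$ such that the following hold for every $n$ and every connected component $V$ of $F^{-n}(W)$.
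\par (1) $V$ contains exactly one point $z_V$ of $F^{-n}(w)$, and $F^n:V\to W$ has degree at most $m$.
\par (2) $\|z-z_V\|^m\leq c\,\|F^n(z)-w\|$ for all $z\in V$.
\end{lemma}
\begin{proof}
The map $F^n:V\to W$ is proper and surjective, and $V\setminus F^{-n}(\hP)$ is a connected covering of $W\setminus\hP$. By $(*)$ this covering remains connected over $W'\setminus\hP$ for every smaller concentric ball $W'$. That would fail for small $W'$ if $w$ had two preimages in $V$. So there is only one, and the degree $k$ of $F^n:V\to W$ is the local degree at this point. By Lemma \ref{lem:visits}, $k\leq m$.

Let $\ell$ be a coordinate function. For $u\in W$, count preimages with multiplicity and write
\begin{equation*}
\prod_{z\in V,\ F^n(z)=u}\big(\zeta-\ell(z-z_V)\big)=\zeta^k+a_1(u)\zeta^{k-1}+\dots+a_k(u).
\end{equation*}
The $a_i$ are holomorphic on $W$ and vanish at $w$. By \eqref{eq:bounded} the roots, and therefore the $a_i$, are bounded independently of $n$ and $V$. The Schwarz lemma gives $a_i(u)=O(\|u-w\|)$, uniformly in $n$ and $V$. So every root satisfies $|\zeta|^k=O(\|u-w\|)$. Since the roots are bounded and $k\leq m$, this proves (2).
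\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:nodisk}
Every holomorphic map $\Phi:\DD\to M$ with $\pi(\Phi(0))\in X$ is constant. Consequently no Fatou disk meets $X$.
\end{theorem}
\begin{proof}
The second assertion follows from the first by Lemma \ref{lem:lift}. Let $\mathcal{D}$ be the set of non-constant holomorphic maps $\Phi:\DD\to M$ with $\pi(\Phi(0))\in X$, and suppose that $\Phi\in\mathcal{D}$. By Montel's theorem, $F^{n_j}\circ\Phi$ converges locally uniformly to a map $\Psi:\DD\to M$ for some $n_j\to\infty$.
\medskip
\par {\em Step 1: $\Psi\in\mathcal{D}$.} Put $w=\Psi(0)$. Then $\pi(w)\in X$, since $X$ is closed and invariant. Suppose that $\Psi$ is constant, and take $W$ as in Lemma \ref{lem:stable}. On the connected set $K=\Phi(\{|t|\leq 1/2\})$ the maps $F^{n_j}$ converge uniformly to $w$. For large $j$ the set $K$ lies in one component of $F^{-n_j}(W)$, so
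\begin{equation*}
\operatorname{diam}K\leq 2\Big(c\,\sup_K\|F^{n_j}-w\|\Big)^{1/m}\longrightarrow 0.
\end{equation*}
This is impossible, as $\Phi$ is not constant.
\medskip
\par {\em Step 2: $p\circ\Psi=0$.} By Lemma \ref{lem:visits}, the orbit of $\Phi(0)$ visits the critical set of $F$ only finitely many times. Replacing $\Phi$ by some $F^n\circ\Phi$, we may assume that it never does. Then neither $\Phi'$ nor any of the functions $(\det DF^n)\circ\Phi$ vanishes identically. Fix $t\in\DD$ outside the countable set of all their zeros, and put
\begin{equation*}
z=\Phi(t),\qquad v=\Phi'(t)\neq 0,\qquad z_n=F^n(z),\qquad v_n=DF^n(z)v=\sum_{i=1}^3v_n^ie_i,
\end{equation*}
where $(e_i)$ is the standard basis of $\CC^3$. Since $v_n=(F^n\circ\Phi)'(t)$ and $M$ is bounded, the sequence $(v_n)$ is bounded.

The fields $\alpha_i:=p\,e_i$ are tangent to $\hP$, and $p(z_n)v_n=\sum_iv_n^i\alpha_i(z_n)$. Applying $DF^n(z)^{-1}$ and using Proposition \ref{prop:sum}, we get
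\begin{equation*}
p(z_n)\,v=\sum_{i=1}^3v_n^i\,((F^n)^*\alpha_i)(z)\longrightarrow 0.
\end{equation*}
Hence $p(\Psi(t))=0$. This holds for a dense set of $t$, and so for all $t$.
\medskip
\par {\em Step 3: if $p\circ\Phi=0$, then $(Dp)\circ\Psi=0$.} Since $F(\hP)\subset\hP$, we have $p\circ F^n\circ\Phi=0$ for all $n$. With the reduction and the notation of Step 2, this gives $Dp(z_n)v_n=0$. The fields
\begin{equation*}
\beta_{ik}:=(\partial_kp)\,e_i-(\partial_ip)\,e_k
\end{equation*}
are tangent to $\hP$, and
\begin{equation*}
\sum_{i=1}^3v_n^i\beta_{ik}(z_n)=\partial_kp(z_n)\,v_n-\big(Dp(z_n)v_n\big)\,e_k=\partial_kp(z_n)\,v_n.
\end{equation*}
Applying $DF^n(z)^{-1}$ as before, we find that $\partial_kp(z_n)\to 0$. Hence $(\partial_kp)\circ\Psi=0$ for $k=1,2,3$.
\medskip
\par To conclude, let $\Theta$ be the limit of a subsequence of $(F^n\circ\Psi)$. Steps 1 and 2 show that $\Psi\in\mathcal{D}$ and $p\circ\Psi=0$. All three steps therefore apply to the pair $(\Psi,\Theta)$. They show that $\Theta$ is non-constant and that $\pi\circ\Theta$ takes values in the singular set of $P$. This set is finite, so $\Theta$ maps $\DD$ into a circle in a complex line. This contradicts the open mapping theorem.
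\end{proof}

\begin{theorem}\label{thm:J2}
We have $X=J_2$.
\end{theorem}
\begin{proof}
Let $E$ be a critical component cycle or a super-attracting cycle. Every recurrent point of $\mathcal{B}(E)$ lies in $E$, and $\mu(E)=0$. By Poincar\'e recurrence the open set $\mathcal{B}(E)$ has measure zero, so it is disjoint from $J_2$. Thus $J_2\subset X$.
\medskip
\par Conversely let $x\in X$, and take $z\in M$ with $\pi(z)=x$. Choose $n_j\to\infty$ such that $F^{n_j}(z)$ converges to a point $w\in M$. Then $\pi(w)\in X$. Take $W$ as in Lemma \ref{lem:stable}, and for large $j$ let $V_j$ be the component of $F^{-n_j}(W)$ containing $z$. By that lemma, $z_{V_j}\to z$.

Since $\mu(P)=0$, there is a point $a\in\CC^3\setminus\hP$ with $a\neq w$ and $\pi(a)\in J_2$. The complex affine line through $w$ and $a$ meets $\hP$ in a finite set. In this line choose a bounded simply connected domain which contains $w$ and $a$, and contains no point of $\hP\setminus\{w\}$. Let $h_0$ be a conformal map from $\DD$ onto this domain with $h_0(0)=w$, and put
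\begin{equation*}
h(t):=h_0(t^{m!}).
\end{equation*}
Then $h$ omits $0$, it maps $\DD\setminus\{0\}$ into $\CC^3\setminus\hP$, and $h(t_0)=a$ for some $t_0\in\DD$.

The image under $h$ of a small circle around $0$ is the $m!$-th power of a loop in $W\setminus\hP$. As $F^{n_j}:V_j\to W$ has at most $m$ sheets, it lifts to a closed loop in $V_j$. The circle generates the fundamental group of $\DD\setminus\{0\}$. So there is a holomorphic map $h_j:\DD\setminus\{0\}\to\CC^3$, with values in $V_j$ near $0$, such that
\begin{equation*}
F^{n_j}\circ h_j=h.
\end{equation*}
By \eqref{eq:bounded} the maps $h_j$ are uniformly bounded. They extend holomorphically to $\DD$ with $h_j(0)=z_{V_j}$, and after passing to a subsequence they converge to a map $\Phi$ with $\Phi(0)=z$. Since $G\circ h_j=d^{-n_j}G\circ h\to 0$ pointwise, $\Phi$ takes values in $M$. By Theorem \ref{thm:nodisk}, $\Phi$ is constant. Hence $x$ is the limit of the points $\pi(h_j(t_0))\in f^{-n_j}(J_2)=J_2$, and $x\in J_2$.
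\end{proof}

Theorem \ref{thm:J2} is part (1) of Theorem \ref{thm:main}, and together with Theorem \ref{thm:nodisk} it gives part (2). Part (3) was proved in Section 3. This completes the proof of Theorems \ref{thm:main} and \ref{thm:ji}.

\section{Further discussion}

The proof in \cite{Ji} relies on two facts about a cycle without critical points: it is repelling \cite{Le1}, and it lies in $J_2$ \cite[Theorem 1.8]{Ji}. Both can now be read off from the results above.

\begin{corollary}
For a periodic point $x$ the following are equivalent: (a) $x$ is repelling; (b) the cycle of $x$ contains no critical point; (c) $x\in J_2$.
\end{corollary}
\begin{proof}
Clearly (a) implies (b). A cycle outside $X$ is super-attracting or lies in a critical component cycle, and in both cases it meets $C(f)$. A cycle in $X$ does not meet $C(f)$, by Proposition \ref{prop:periodic}. Since $X=J_2$, (b) and (c) are equivalent.

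Assume that they hold. Let $r$ be the period, and choose $w\in\pi^{-1}(x)$ with $F^r(w)=w$. By Lemma \ref{lem:stable} (1), each $F^{rn}$ has an inverse branch on $W$ fixing $w$. These branches are uniformly bounded and their limits take values in $M$. By Theorem \ref{thm:nodisk}, applied on the complex lines through $w$, every limit is constant. So $DF^r(w)^{-n}\to 0$, and $x$ is repelling.
\end{proof}

Proposition \ref{prop:sum} holds, with the same proof, for PCF maps on $\PP^k$ for every $k$. Dimension two enters the rest of the argument through two finiteness properties. A reduced curve has finitely many singular points, which is used in Proposition \ref{prop:periodic} and at the end of the proof of Theorem \ref{thm:nodisk}. Two curves without a common component have finite intersection, which is used in Lemma \ref{lem:visits}. We do not address here the higher-dimensional questions raised in \cite[Section 6]{Ji}.

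\begin{thebibliography}{99}

\bibitem{Arnold} V. I. Arnold, {\em Wave front evolution and equivariant Morse lemma}, Comm. Pure Appl. Math. 29 (1976), 557--582.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\em Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3) 36, Springer, 1998.

\bibitem{DS} T.-C. Dinh and N. Sibony, {\em Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, in Holomorphic dynamical systems, Lecture Notes in Math. 1998, Springer, 2010, 165--294.

\bibitem{EH} C. J. Earle and R. S. Hamilton, {\em A fixed point theorem for holomorphic mappings}, in Global analysis, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970, 61--65.

\bibitem{FS} J. E. Fornaess and N. Sibony, {\em Complex dynamics in higher dimension I}, Ast\'erisque 222 (1994), 201--231.

\bibitem{Ji} Z. Ji, {\em Structure of Julia sets for post-critically finite endomorphisms on $\PP^2$}, arXiv:2010.11094.

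\bibitem{Jonsson} M. Jonsson, {\em Some properties of 2-critically finite holomorphic maps of $\PP^2$}, Ergodic Theory Dynam. Systems 18 (1998), 171--187.

\bibitem{Le1} V. T. Le, {\em Periodic points of post-critically algebraic holomorphic endomorphisms}, Ergodic Theory Dynam. Systems 42 (2022).

\bibitem{Le2} V. T. Le, {\em Periodic cycles of post-critically finite endomorphisms are either super-saddle or repelling}, arXiv:2611.35828.

\bibitem{Rong} F. Rong, {\em The Fatou set for critically finite maps}, Proc. Amer. Math. Soc. 136 (2008), 3621--3625.

\bibitem{Saito} K. Saito, {\em Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{SZ1} R. Sun and S. Zhao, {\em Postcritically finite endomorphisms I: Kobayashi hyperbolicity and tautness}, arXiv:2610.11817.

\bibitem{SZ2} R. Sun and S. Zhao, {\em Postcritically finite endomorphisms II: algebraic core and Fatou sets}, with an appendix provided by Z. Ji, arXiv:2610.12246.

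\bibitem{U1} T. Ueda, {\em Critical orbits of holomorphic maps on projective spaces}, J. Geom. Anal. 8 (1998), 319--334.

\bibitem{U2} T. Ueda, {\em Critically finite maps on projective spaces (II)}, RIMS K\^oky\^uroku 1762 (2011).

\end{thebibliography}

\end{document}
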